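\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\txtd{\,\textnormal{d}}

\title{Random exponential attractors via contraction\\
for stochastic parabolic equations with random generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuehn, Neam\c{t}u and Sonner proved that a class of stochastic parabolic equations with random, time-dependent generators and additive noise has random exponential attractors, and they bounded the fractal dimension by the entropy of a compact embedding. We give a short proof of their theorem under the same hypotheses. It uses only Banach's fixed point theorem, Gronwall's lemma and a geometric series to show that a single random point attracts all tempered sets exponentially fast. In particular, the dimension bound can be replaced by zero.
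\end{abstract}

\section{Introduction}

This note concerns the longtime behavior of the stochastic evolution equation
\begin{equation}\label{problem}
\textnormal{d}u(t)=\big(A(\theta_t\omega)u(t)+F(u(t))\big)\txtd t+\sigma\txtd\omega(t),\qquad u(0)=x,
\end{equation}
in a Banach space $X$. Here, $\omega$ is the path of an infinite-dimensional Wiener process, $\theta$ is the Wiener shift and $\sigma>0$. The sectorial operators $A(\theta_t\omega)$ generate an evolution system with $\|U(t,s,\omega)\|_{\cL(X)}\le ce^{-\lambda(t-s)}$, and $F$ has a global Lipschitz constant $C_F$ with $cC_F<\lambda$. Since $U(t,s,\cdot)$ depends on the noise after time $s$, the usual stochastic convolution is not an It\^o integral. Solutions are therefore understood in the pathwise mild sense of Pronk and Veraar \cite{PV}.
\medskip

The main result of Kuehn, Neam\c{t}u and Sonner \cite[Theorem 3.8]{KNS} states that, for all $\nu\in(0,\frac12)$ and $\eta\in(0,1)$, problem \eqref{problem} has a nonautonomous random pullback exponential attractor $\cM^{\nu,\eta}$ with
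\begin{equation}\label{KNSbound}
\sup_{t\in\R}\dim_f\big(\cM^{\nu,\eta}(t,\omega)\big)\le\log_{\frac1{2\nu}}\Big(N^X_{\nu/\kappa}\big(B^{X_\eta}(0,1)\big)\Big).
\end{equation}
The right-hand side involves a covering number of the unit ball of the fractional power space $X_\eta$, and an explicit constant $\kappa>0$ that depends on an arbitrary time $\tilde t>0$. Their proof constructs a tempered absorbing set, establishes a smoothing estimate from $X$ to $X_\eta$, and then invokes the covering construction of Caraballo and Sonner \cite{CaSo}. Global random attractors for superlinear drifts and less regular noise were later obtained in \cite{BSST}, by means of a stationary Ornstein--Uhlenbeck type process and a compact absorbing set.
\medskip

Our starting point is that the hypothesis $cC_F<\lambda$, which yields the absorbing set in \cite{KNS}, also forces any two solutions to approach each other exponentially. This is not visible in the Lipschitz estimate of \cite{KNS}, where a factor $e^{-\lambda t}$ is bounded by one before Gronwall's lemma is applied. If the factor is kept, then the solution started from $0$ at time $-t$ is seen to converge, at time zero, to a point $a(\omega)$ as $t\to\infty$. The set $\{a(\omega)\}$ is an exponential attractor, and \eqref{KNSbound} holds with left-hand side zero. No absorbing set, smoothing property, compact embedding or abstract attractor theorem is needed. We quote only the growth of Brownian paths and the linear theory that gives the solution formula its meaning.
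\medskip

Constructing a random equilibrium as the pullback limit of contractions is a classical idea. We take it from Schmalfuss \cite{Sch} and Caraballo, Kloeden and Schmalfuss \cite{CKS}; its discrete-time form is the backward iteration surveyed by Diaconis and Freedman \cite{DF}. Singleton attractors have also been found for strongly monotone equations \cite{GLR} and, recently, for singular SPDEs \cite{BG}. The contribution of this note is the observation that this idea gives the whole theorem of \cite{KNS}, in a sharper form.
\medskip

Section \ref{sec:p} contains the definitions, the hypotheses and the linear theory. In Section \ref{sec:attr} we construct the random dynamical system, show that it is contracting, and deduce the main theorem. Section \ref{sec:ex} gives two examples.

\section{Preliminaries}\label{sec:p}

Throughout, $(X,\|\cdot\|)$ is a separable, reflexive Banach space of type $2$.

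\subsection{Random dynamical systems and random attractors}

Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space with a measurable, measure-preserving flow $(\theta_t)_{t\in\R}$. A \emph{continuous random dynamical system} is a jointly measurable map $\varphi:\R^+\times\Omega\times X\to X$ that is continuous in the last variable and satisfies $\varphi(0,\omega,x)=x$ and the cocycle property
\[
\varphi(r+t,\omega,x)=\varphi(t,\theta_r\omega,\varphi(r,\omega,x)),\qquad r,t\ge0,\ \omega\in\Omega,\ x\in X.
\]
A family of nonempty closed sets $D(\omega)\subset X$ is a \emph{random set} if $\omega\mapsto\operatorname{dist}(x,D(\omega))$ is measurable for each $x\in X$. We write $\cD$ for the class of bounded random sets that are \emph{tempered}, i.e.
\[
\lim_{t\to\infty}e^{-\varepsilon t}\sup_{x\in D(\theta_{-t}\omega)}\|x\|=0\qquad\text{for all }\varepsilon>0,\ \omega\in\Omega.
\]
Let $d(B_1,B_2)=\sup_{x\in B_1}\operatorname{dist}(x,B_2)$. For a precompact set $B\subset X$, let $N^X_\varepsilon(B)$ be the least number of $\varepsilon$-balls centered in $B$ that cover $B$, and let $\dim_f(B)=\limsup_{\varepsilon\to0}\log_{1/\varepsilon}N^X_\varepsilon(B)$. We use the same notions of attractor as \cite{KNS}.

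\begin{definition}
A compact random set $\cA\in\cD$ is a \emph{global random attractor} if $\varphi(t,\omega,\cA(\omega))=\cA(\theta_t\omega)$ for all $t\ge0$, $\omega\in\Omega$, and
\[
\lim_{s\to\infty}d\big(\varphi(s,\theta_{-s}\omega,D(\theta_{-s}\omega)),\cA(\omega)\big)=0\qquad\text{for all }D\in\cD,\ \omega\in\Omega.
\]
\end{definition}

\begin{definition}\label{def:exp}
A family of tempered random sets $\cM(t,\cdot)$, $t\in\R$, with some period $\tilde t>0$ in $t$, is a \emph{nonautonomous random pullback exponential attractor} if there is a rate $\alpha>0$ such that, for all $t\in\R$ and $\omega\in\Omega$,
\begin{itemize}
\item[a)] $\cM(t,\omega)$ is compact;
\item[b)] $\varphi(s,\omega,\cM(t,\omega))\subseteq\cM(t+s,\theta_s\omega)$ for all $s\ge0$;
\item[c)] $\lim_{s\to\infty}e^{\alpha s}d\big(\varphi(s,\theta_{-s}\omega,D(\theta_{-s}\omega)),\cM(t,\omega)\big)=0$ for all $D\in\cD$;
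\item[d)] $\dim_f(\cM(t,\omega))\le k(\omega)$ for a finite random variable $k$ independent of $t$.
\end{itemize}
\end{definition}

\subsection{Pathwise mild solutions for parabolic SPDEs}

The following hypotheses are those of \cite{KNS} and remain in force from now on.
\medskip

\noindent\textbf{Assumptions 1}
\begin{itemize}
\item[(A0)] The operators $A(\omega)$ are closed and have a common dense domain $\cD_A$.
\item[(A1)] The process $(t,\omega)\mapsto A(\theta_t\omega)\in\cL(\cD_A,X)$ is strongly measurable and adapted.
\item[(A2)] For some $\vartheta\in(\frac\pi2,\pi)$ and $M>0$, every $z\in\{|\arg z|<\vartheta\}\cup\{0\}$ lies in the resolvent set of every $A(\omega)$, and $\|(z-A(\omega))^{-1}\|_{\cL(X)}\le M/(1+|z|)$.
\item[(A3)] The map $t\mapsto A(\theta_t\omega)\in\cL(\cD_A,X)$ is H\"older continuous on $\R$, with exponent and constant independent of $\omega$. The adjoint family satisfies the corresponding condition.
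\end{itemize}

As in \cite{KNS}, the spaces $X_\eta=D((-A(\omega))^\eta)$, $\eta\in(0,1]$, are regarded as fixed: the norms $\|(-A(\omega))^\eta\cdot\|$ are understood to be equivalent to one norm $\|\cdot\|_{X_\eta}$, uniformly in $\omega$.

The next statement is the standard linear theory, see \cite[Example 2.1, Theorem 2.2, Proposition 2.4 and Lemma 2.7]{PV}.

\begin{theorem}\label{thm:lin}
For every $\omega$, the operators $A(\theta_t\omega)$ generate a unique strongly continuous parabolic evolution system $U(t,s,\omega)\in\cL(X)$, $0\le s\le t$, and $U$ is strongly measurable in $\omega$. The map $s\mapsto U(t,s,\omega)$ lies in $C^1([0,t);\cL(X))$, and
\[
K(t,s,\omega):=-\partial_sU(t,s,\omega)
\]
is the bounded extension of $U(t,s,\omega)A(\theta_s\omega)$. For $\gamma\in[0,1]$, $0\le s<t\le T$ and $y\in D((-A(\theta_s\omega))^\gamma)$,
\[
\|U(t,s,\omega)(-A(\theta_s\omega))^\gamma y\|\le C(t-s)^{-\gamma}\|y\|,
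\]
where $C$ depends only on $\gamma$, $T$ and the constants in Assumptions 1.
\end{theorem}

\noindent\textbf{Assumptions 2}
\begin{itemize}
\item[(AC)] Each $A(\omega)$ has a compact inverse.
\item[(U)] There are $c,\lambda>0$ with $\|U(t,s,\omega)\|_{\cL(X)}\le ce^{-\lambda(t-s)}$ for all $s\le t$ and all $\omega$.
\item[(Drift)] $\|F(x)-F(y)\|\le C_F\|x-y\|$ for all $x,y\in X$, and
\[
\mu:=\lambda-cC_F>0.
\]
\item[(Noise)] For some $\beta\in(0,1]$, the noise is a two-sided $X_\beta$-valued Wiener process.
\end{itemize}

We will not use (AC), except that it makes the right-hand side of \eqref{KNSbound} finite. As in \cite{KNS}, we take $\mathbb P$ to be the Wiener measure, $\theta_t\omega=\omega(t+\cdot)-\omega(t)$, and $\Omega$ the set of continuous paths $\omega:\R\to X_\beta$ with $\omega(0)=0$ and
\begin{equation}\label{growth}
\sup_{t\in\R}e^{-\varepsilon|t|}\|\omega(t)\|_{X_\beta}<\infty\qquad\text{for all }\varepsilon>0.
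\end{equation}
This set is shift invariant and has full measure \cite[Lemma 3.3]{GLR}. All statements below hold for every $\omega\in\Omega$.
\medskip

We record what we need from Theorem \ref{thm:lin}, suppressing $\omega$ where it is fixed. Uniqueness of $U$, and differentiation of $U(t,s)=U(t,r)U(r,s)$ in $s$, give
\begin{align}
U(r+t,r+s,\omega)&=U(t,s,\theta_r\omega),\qquad K(r+t,r+s,\omega)=K(t,s,\theta_r\omega),\label{shift}\\
K(t,s)&=U(t,r)K(r,s),\qquad s<r\le t.\label{factor}
\end{align}
By \eqref{factor}, $K$ is strongly continuous in $(t,s)$ for $s<t$. Moreover, for $y\in X_\beta$, $0\le s<t\le T$ and $0\le r\le t$,
\begin{align}
\|K(t,s)y\|&\le C_T(t-s)^{\beta-1}\|y\|_{X_\beta},\label{kernel}\\
\int_r^tK(t,s)y\txtd s&=U(t,r)y-y,\label{ftc}
\end{align}
with $C_T$ independent of $\omega$. Indeed, \eqref{kernel} is the case $\gamma=1-\beta$ of Theorem \ref{thm:lin} for $y\in\cD_A$, and it extends to $X_\beta$ by density. Identity \eqref{ftc} is the fundamental theorem of calculus.

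A \emph{pathwise mild solution} of \eqref{problem} is a continuous function $u:\R^+\to X$ with
\begin{equation}\label{mild}
u(t)=U(t,0)x+\int_0^tU(t,s)F(u(s))\txtd s+\sigma h(t,\omega),
\end{equation}
where
\begin{equation}\label{h}
\begin{split}
h(t,\omega):={}&U(t,0)\omega(t)-\int_0^tK(t,s)\big(\omega(t)-\omega(s)\big)\txtd s\\
={}&\omega(t)+\int_0^tK(t,s)\omega(s)\txtd s.
\end{split}
\end{equation}
The integrals converge by \eqref{kernel}, and the two expressions agree by \eqref{ftc}.

\section{Random attractors for SPDEs with random generators}\label{sec:attr}

\subsection{Random dynamical system and contraction}

The generation of a random dynamical system is also shown in \cite[Lemma 3.6]{KNS}. To be self-contained we prove it here; the cocycle computation is theirs, restricted to the noise term.

\begin{lemma}\label{lem:h}
The function $h$ is continuous in $t$ and measurable in $\omega$, and
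\begin{equation}\label{hcocycle}
h(r+t,\omega)=U(r+t,r,\omega)h(r,\omega)+h(t,\theta_r\omega),\qquad r,t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We use the second line of \eqref{h}. After the substitution $s=t\tau$, the integrand is continuous in $t>0$ and, by \eqref{kernel}, is bounded by a multiple of $t^\beta(1-\tau)^{\beta-1}$ for $t\le T$. Dominated convergence gives continuity on $\R^+$. Measurability follows by approximating $K$ by difference quotients of $U$ and the integral by Riemann sums. Finally, \eqref{shift}, \eqref{factor} and \eqref{ftc} yield
\begin{align*}
U(r+t,r)h(r,\omega)&=\omega(r)+\int_r^{r+t}K(r+t,s)\omega(r)\txtd s+\int_0^rK(r+t,s)\omega(s)\txtd s,\\
h(t,\theta_r\omega)&=\omega(r+t)-\omega(r)+\int_r^{r+t}K(r+t,s)\big(\omega(s)-\omega(r)\big)\txtd s.
\end{align*}
The right-hand sides add up to $h(r+t,\omega)$.
\end{proof}

\begin{lemma}\label{lem:phi}
Problem \eqref{problem} has a unique pathwise mild solution $\varphi(\cdot,\omega,x)$, and $\varphi$ is a continuous random dynamical system. There is a constant $C$ such that, for all $\omega\in\Omega$ and $x,y\in X$,
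\begin{align}
\|\varphi(t,\omega,x)-\varphi(t,\omega,y)\|&\le ce^{-\mu t}\|x-y\|,&&t\ge0,\label{contraction}\\
\|\varphi(r,\omega,0)\|&\le C\Big(1+\sup_{s\in[0,1]}\|\omega(s)\|_{X_\beta}\Big),&&r\in[0,1].\label{onestep}
\end{align}
\end{lemma}

\begin{proof}
For every $T>0$, the right-hand side of \eqref{mild} defines a map $\Phi$ of $C([0,T];X)$ into itself. By (U) and (Drift), it has Lipschitz constant $q:=cC_F/\lambda<1$. Hence, there is a unique solution, and it is measurable in $\omega$ as the limit of the Picard iterates. For $x=0$ and $T=1$, its supremum norm is at most
\[
\frac{\|\Phi(0)\|_\infty}{1-q}\le\frac1{1-q}\Big(\frac c\lambda\|F(0)\|+\sigma\sup_{t\in[0,1]}\|h(t,\omega)\|\Big).
\]
Together with \eqref{kernel} and \eqref{h}, this proves \eqref{onestep}.

The noise term cancels in the difference of two solutions. Therefore, the function $g(t):=e^{\lambda t}\|\varphi(t,\omega,x)-\varphi(t,\omega,y)\|$ satisfies
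\[
g(t)\le c\|x-y\|+cC_F\int_0^tg(s)\txtd s.
\]
Gronwall's lemma gives $g(t)\le ce^{cC_Ft}\|x-y\|$, which is \eqref{contraction}. In particular, $\varphi$ is continuous in $(t,x)$ and measurable in $\omega$, and thus jointly measurable.

Lastly, let $u=\varphi(\cdot,\omega,x)$. Splitting the integral in \eqref{mild} at $r$ and using \eqref{shift} and \eqref{hcocycle}, we find
\[
u(r+t)=U(t,0,\theta_r\omega)u(r)+\int_0^tU(t,s,\theta_r\omega)F(u(r+s))\txtd s+\sigma h(t,\theta_r\omega).
\]
By uniqueness, $u(r+t)=\varphi(t,\theta_r\omega,u(r))$.
\end{proof}

\subsection{Existence and fractal dimension of random attractors}

\begin{theorem}\label{thm:main}
The limit
\[
a(\omega):=\lim_{t\to\infty}\varphi(t,\theta_{-t}\omega,0)
\]
exists for every $\omega\in\Omega$, and $\cM(t,\omega):=\{a(\omega)\}$ is a nonautonomous random pullback exponential attractor for $\varphi$. It has fractal dimension zero, every $\tilde t>0$ is a period, and every $\alpha\in(0,\lambda-cC_F)$ is a rate of attraction.

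In particular, $\cM^{\nu,\eta}:=\cM$ satisfies \eqref{KNSbound} for all $\nu\in(0,\frac12)$, $\eta\in(0,1)$ and $\kappa>0$.
\end{theorem}

\begin{proof}
Set $a_t(\omega):=\varphi(t,\theta_{-t}\omega,0)$. Fix $\omega\in\Omega$ and $\varepsilon\in(0,\mu)$. By \eqref{onestep} and \eqref{growth}, there is $R=R(\varepsilon,\omega)<\infty$ with
\[
\|\varphi(r,\theta_\tau\omega,0)\|\le Re^{\varepsilon|\tau|}\qquad\text{for all }r\in[0,1],\ \tau\in\R.
\]
For $t\ge0$, the cocycle property reads
\[
a_{t+r}(\theta_\tau\omega)=\varphi\big(t,\theta_{\tau-t}\omega,\varphi(r,\theta_{\tau-t-r}\omega,0)\big),
\]
while $a_t(\theta_\tau\omega)=\varphi(t,\theta_{\tau-t}\omega,0)$. Hence, \eqref{contraction} implies that
\[
\|a_{t+r}(\theta_\tau\omega)-a_t(\theta_\tau\omega)\|\le cRe^{\varepsilon(|\tau|+1)}e^{-(\mu-\varepsilon)t},\qquad r\in[0,1].
\]
Summing this bound over steps of length at most one shows that $a_t(\theta_\tau\omega)$ is Cauchy as $t\to\infty$. So the limit $a$ exists and is measurable, and since $a_0=0$,
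\[
\|a(\theta_\tau\omega)\|\le\frac{cRe^{\varepsilon}}{1-e^{-(\mu-\varepsilon)}}\,e^{\varepsilon|\tau|},\qquad\tau\in\R.
\]
As $\varepsilon$ can be arbitrarily small, $\{a(\omega)\}$ is a tempered random set.

We now check Definition \ref{def:exp}. Periodicity, a) and d) are clear, because $\cM$ is a single point that does not depend on $t$. Letting $t\to\infty$ in the identity $\varphi(s,\omega,a_t(\omega))=a_{t+s}(\theta_s\omega)$ gives
\begin{equation}\label{invariance}
\varphi(s,\omega,a(\omega))=a(\theta_s\omega),\qquad s\ge0,
\end{equation}
and so b) holds with equality. For $D\in\cD$ and $x\in D(\theta_{-s}\omega)$, we conclude from \eqref{invariance} and \eqref{contraction} that
\[
e^{\alpha s}\|\varphi(s,\theta_{-s}\omega,x)-a(\omega)\|\le ce^{-(\mu-\alpha)s}\Big(\sup_{y\in D(\theta_{-s}\omega)}\|y\|+\|a(\theta_{-s}\omega)\|\Big).
\]
If $\alpha<\mu$, the right-hand side tends to zero as $s\to\infty$, since $D$ and $\{a\}$ are tempered. This is c).

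Finally, the left-hand side of \eqref{KNSbound} is zero. The right-hand side is nonnegative, because $\frac1{2\nu}>1$ and covering numbers are at least one.
\end{proof}

We also recover \cite[Corollary 3.9]{KNS}, again with dimension zero.

\begin{corollary}
The set $\{a(\omega)\}$ is the unique global random attractor of $\varphi$.
\end{corollary}

\begin{proof}
It is a global random attractor by \eqref{invariance} and Theorem \ref{thm:main}. Any global random attractor $\cA$ is invariant and tempered, so
\[
d(\cA(\omega),\{a(\omega)\})=d\big(\varphi(s,\theta_{-s}\omega,\cA(\theta_{-s}\omega)),\{a(\omega)\}\big)\longrightarrow0\qquad\text{as }s\to\infty.
\]
Since $\cA(\omega)$ is nonempty, it equals $\{a(\omega)\}$.
\end{proof}

\begin{remark}
The attraction also holds forward in time: \eqref{contraction} and \eqref{invariance} give $\|\varphi(t,\omega,x)-a(\theta_t\omega)\|\le ce^{-\mu t}\|x-a(\omega)\|$. We stress that the proof relies on the hypothesis $cC_F<\lambda$ of \cite{KNS}. It does not cover drifts that are merely dissipative, such as those in \cite{BSST}.
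\end{remark}

\section{Examples}\label{sec:ex}

Theorem \ref{thm:main} applies to the elliptic operators of \cite[Section 4]{KNS} whenever our assumptions hold. In the following example all constants are explicit.

\begin{example}
Let $G\subset\R^n$ be a smooth bounded domain, $X=L^2(G)$, and let $\lambda_1$ be the first eigenvalue of $-\Delta$ with Dirichlet boundary conditions. Choose a measurable function $b:\Omega\to[1,2]$ that depends only on $\omega|_{(-\infty,0]}$, and set
\[
A(\omega)=k(\omega)\Delta,\qquad k(\omega)=\int_{-1}^0b(\theta_s\omega)\txtd s\in[1,2].
\]
The map $t\mapsto k(\theta_t\omega)$ is $1$-Lipschitz, and Assumptions 1 and (AC) hold. Since $U(t,s,\omega)=\exp\big(\int_s^tk(\theta_r\omega)\txtd r\,\Delta\big)$, we have (U) with $c=1$ and $\lambda=\lambda_1$. Let $F(u)=f\circ u$, where $f:\R\to\R$ has Lipschitz constant $C_F<\lambda_1$. Then, for any noise satisfying (Noise), the attractor is a single random point and attracts at every rate below $\lambda_1-C_F$.
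\end{example}

The last example shows that the inequality in (Drift) has to be strict.

\begin{example}
Let $X=\R$, $A=-1$ and $F(u)=u$, so that $\lambda=cC_F=1$. The solution of \eqref{mild} is $\varphi(t,\omega,x)=x+\sigma\omega(t)$. Every pullback image of $[-L,L]$ is an interval of length $2L$. Hence, no compact set attracts all these intervals, and neither a global nor an exponential attractor exists.
\end{example}

\end{document}
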